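\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbf{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\stG}{\mathscr{G}}
\newcommand{\stH}{\mathscr{H}}
\newcommand{\stK}{\mathscr{K}}
\newcommand{\stN}{\mathscr{N}}
\newcommand{\stR}{\mathscr{R}}
\newcommand{\stU}{\mathscr{U}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\HML}{\mathit{HML}}
\newcommand{\lto}{\longrightarrow}
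\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gHom}{\mathbf{Hom}}
\DeclareMathOperator{\MExt}{\mathbf{MExt}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\id}{id}

\title{Universal multi-extensions, a four-variable anomaly,\\ and categorical rings without unit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the groupoid of multi-additive functors, or equivalently of multilinear butterflies, from group-like stacks to an arbitrary braided one, in any topos and any number of variables. It is corepresented by a universal braided stack, which we determine. In two variables this stack comes from a smash product of classifying spaces, and in three it comes from the stabilization of that product. From four variables on there is an additional explicit summand which obstructs symmetry. We deduce a nonabelian form of Grothendieck's cohomological description of biextensions. As an application, we classify ring-like stacks with braided addition and no unit by an exact sequence involving the third and fourth Mac~Lane cohomology groups. We also find the exact condition on the ring of components which forces the braiding to be symmetric.
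\end{abstract}

\section*{Introduction}

Let $\stH_1,\dots,\stH_n$ and $\stG$ be group-like stacks in a topos $\T$, with $\stG$ braided. A functor $\stH_1\times\dots\times\stH_n\to\stG$ is $n$-additive if it is monoidal in each variable and any two of its monoidal structures obey an interchange law. Aldrovandi \cite[Theorems 7.1 and 9.1]{Ald} showed that, once the stacks are presented by crossed modules, there is an equivalence
\[
\MExt(H_{1,\bullet},\dots,H_{n,\bullet};G_\bullet)\simeq\gHom(\stH_1,\dots,\stH_n;\stG)
\]
between the groupoid of these functors and that of $n$-butterflies, which are nonabelian multi-extensions equipped with trivializations. This gives a geometric model for the functors, but it does not compute either side. In particular, it does not say which multilinear maps between the sheaves of components come from a butterfly, or in how many ways.

For biextensions of abelian groups the computation is Grothendieck's formula $\mathrm{Biext}^1(A,B;C)\simeq\Ext^1(A\otimes^LB,C)$ \cite[Exp.~VII]{SGA7}, which Bertolin \cite{Ber} extended to strictly commutative Picard stacks. Symmetric monoidal categories have a tensor product \cite{Sch,Bou}, and a closed structure for symmetric stacks is indicated in \cite[Remark 11.4]{Ald}. In all these cases multi-additive functors can be added, so the variables can be treated one at a time. This fails when $\stG$ is only braided, which is the generality of the equivalence above.

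We carry out the computation in that generality. If $\stH_i$ is braided, we may require our functors to be braided in the $i$th variable. Put $\ell_i=2$ if we do, and $\ell_i=1$ otherwise. Set
\[
\ell=\sum_i\ell_i,\qquad A_i=(\pi_0\stH_i)^{\mathrm{ab}},\qquad P=A_1\otimes\dots\otimes A_n,\qquad X=B^{\ell_1}\stH_1\wedge\dots\wedge B^{\ell_n}\stH_n .
\]
Call $a_1\otimes\dots\otimes a_n$ and $a'_1\otimes\dots\otimes a'_n$ \emph{near} if $a_i\neq a'_i$ for at most three values of $i$. The \emph{anomaly} $N$ is the quotient of $\Sym^2P$ by the products of near pairs.

\begin{theorem*}[Theorem~\ref{thm:main} below]
For every $n\geq2$ there is a braided stack $\stU$, with $\pi_0\stU=P$, such that for every braided $\stG$ the $n$-butterflies to $\stG$ are equivalent to the braided functors $\stU\to\stG$. If $\ell=2$, then $\stU\simeq\Omega^2\tau_{\leq3}X$. If $\ell\geq3$, then
\[
\stU\simeq\bigl(\tau_{\leq1}\Sigma^{-\ell}\Sigma^\infty X\bigr)\times_P\stN,\qquad \pi_1\stU\simeq\pi^s_{\ell+1}(X)\oplus N,
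\]
where $\stN$ is a canonical braided stack depending only on the $A_i$.
\end{theorem*}

The anomaly vanishes for $n\leq3$, so the values of a functor of three variables always braid symmetrically. Surprisingly, this stops being true with more variables: for $n=4$ we have $N=\Lambda^2A_1\otimes\dots\otimes\Lambda^2A_4$. As a result, the multicategory of braided stacks of \cite{Ald} has an associative tensor product which represents its operations of arity two and three, but not those of any higher arity. The theorem also yields the analog of Grothendieck's formula.

\begin{theorem*}[Theorem~\ref{thm:class} below]
Let $M=\pi_1\stG$. A homomorphism $f\colon P\to\pi_0\stG$ comes from an $n$-butterfly if and only if two conditions hold. First, when $\ell\geq3$, the double braiding of $\stG$ vanishes on the images of near pairs. Second, a class $o(f)\in\widetilde H^{\ell+2}(X,M)$ vanishes. The isomorphism classes of butterflies inducing $f$ then form a torsor under $\widetilde H^{\ell+1}(X,M)$.
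\end{theorem*}

Our application is to the weakly ring-like stacks of \cite{Ald}, whose addition is only assumed to be braided. Categorical rings with a unit and symmetric addition are classified over a point by the Mac~Lane cohomology group $\HML^3(A,M)$, by Jibladze and Pirashvili \cite{JP} and Quang \cite{Qua}; see also \cite{Elg26} on the axioms. By \cite[Theorem 14.1]{Ald}, a unit forces the braiding to be symmetric. Without a unit, that theorem describes the set $W(A,M)$ of equivalence classes as a twisted cohomology group, which is left uncomputed. Let $A^2\subset A$ be the additive subsheaf generated by products. Let $\Theta(A)$ be the cokernel of $\Sym^2(A^2)\to\Sym^2A$, and let $M_0\subset M$ be the subsheaf killed by $A$ on both sides.

\begin{theorem*}[Theorems~\ref{thm:ring} and~\ref{thm:sharp} below]
For every ring $A$ of $\T$, unital or not, and every bimodule $M$, there is an exact sequence
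\[
0\lto\HML^3(A,M)\lto W(A,M)\lto\Hom(\Theta(A),M_0)\overset{\omega}{\lto}\HML^4(A,M),
\]
where $\omega$ is given by an explicit cocycle and $2\omega=0$. All weakly ring-like stacks with $\pi_0\simeq A$ are symmetric if and only if $\Theta(A)=0$.
\end{theorem*}

Thus the unit hypothesis can be weakened to $A=A^2$, and for finitely generated rings or algebras over a field it cannot be weakened further.

Both halves of the paper rest on one identity, which compares two ways of reordering a $2\times2\times2$ sum. That the two agree in a symmetric category is well known. It is the cocycle condition of the cubical $Q$-construction \cite{Mac,JP} and a hexagon axiom for iterated monoidal categories \cite{BFSV}, and Elgueta \cite{Elg25} uses it to axiomatize symmetric monoidal categories. See also \cite[Appendix D]{Ald} and \cite{AG}. That further compatible multiplications force symmetry is an idea of Joyal and Street \cite[\S5]{JS}. What we use is the exact value of the discrepancy in a braided category. The case $\ell=2$ and the case of a symmetric target are formal, and probably known to experts. The new points are the determination of the anomaly, the classification for braided targets, and the results on rings.

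\subsection*{Organization of the material}
Part~I treats multi-additive functors. After the preliminaries, section~\ref{sec:sym} proves the braid identities. Sections~\ref{sec:univ} and~\ref{sec:anom} construct $\stU$ and $\stN$ over a point, and section~\ref{sec:class} passes to a topos. Part~II treats rings, and from Part~I it needs only sections~\ref{sec:prelim} and~\ref{sec:sym}.

\subsection*{Notations and conventions}
Group-like structures are written additively, whether or not they commute. Braided and symmetric stacks are always group-like. We use elements for local sections, and suppress associators where coherence permits. Tensor and symmetric powers are over $\ZZ$. References to \cite{Ald} follow the numbering of the arXiv version.

\part{}
\section{Preliminaries}\label{sec:prelim}

\subsection{Braided stacks}
Let $\stG$ be braided, with braiding $c$. The automorphism sheaf of any object is canonically $\pi_1\stG$, compatibly with isomorphisms and sums. Hence two parallel arrows have a difference in $\pi_1\stG$. The \textbf{double braiding} $\beta(x,y)=c_{y,x}c_{x,y}$ is a symmetric biadditive map $\pi_0\stG\times\pi_0\stG\to\pi_1\stG$. We write
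\[
\hat c_{x,y,z,w}\colon(x+y)+(z+w)\lto(x+z)+(y+w)
\]
for the arrow induced by $c_{y,z}$. With this constraint, $+\colon\stG\times\stG\to\stG$ is a monoidal functor \cite[\S5]{JS}.

A homomorphism $\rho\colon\pi_1\stG\to M$ gives a braided stack $\rho_*\stG$ with the same $\pi_0$, by extending the structure group of the torsors of arrows. Dividing $\pi_1\stG$ by the values of $\beta$ in this way gives the \textbf{symmetrization} $\stG^s$. It is the universal symmetric stack receiving a braided functor from $\stG$.

We use the standard equivalences of group-like, braided, and symmetric groupoids with, respectively, pointed connected $2$-types, pointed simply connected $3$-types, and spectra with homotopy in degrees $0$ and $1$ \cite{JS,CCG,JO}. The first two are denoted $B$ and $B^2$. Here $B^2\stG$ deloops $B\stG$ for the multiplication induced by $(+,\hat c)$. For stacks we apply these constructions objectwise and sheafify. Accordingly, $\pi^s_k$ denotes a stable homotopy sheaf, and $\widetilde H^k$ denotes reduced hypercohomology.

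\subsection{Multi-additive functors}
Fix group-like stacks $\stH_1,\dots,\stH_n$ and levels $\ell_i\in\{1,2\}$, where $\stH_i$ is braided if $\ell_i=2$. The following is the notion of \cite[Definition 2.1 and \S9]{Ald}.

\begin{definition}
A functor $F\colon\stH_1\times\dots\times\stH_n\to\stG$ is \textbf{$n$-additive} if it is equipped with isomorphisms
\[
\lambda^i\colon F(\dots,x_i,\dots)+F(\dots,x'_i,\dots)\lto F(\dots,x_i+x'_i,\dots),
\]
natural in all arguments, subject to two conditions.
\begin{enumerate}
\item Each $\lambda^i$ makes $F$ monoidal in the $i$th variable, and braided in it if $\ell_i=2$.
\item For $i<j$, showing only those two variables, the \textbf{interchange law}
\[
\lambda^j\circ(\lambda^i+\lambda^i)=\lambda^i\circ(\lambda^j+\lambda^j)\circ\hat c
\]
holds on $\bigl(F(x,y)+F(x',y)\bigr)+\bigl(F(x,y')+F(x',y')\bigr)$.
\end{enumerate}
These functors, with the natural isomorphisms compatible with every $\lambda^i$, form the groupoid $\gHom(\stH_\bullet;\stG)$.
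\end{definition}

Since $\stG$ is group-like, each $\lambda^i$ determines its own unit isomorphism. The interchange law with zero arguments shows that these agree on $F(0,0)$. We write $\gHom^b$ for braided functors of one variable.

By \cite[Theorems 7.1 and 9.1]{Ald}, $\gHom(\stH_\bullet;\stG)$ is equivalent to the groupoid of $n$-butterflies between presentations, where a butterfly is called braided in a variable when its functor is. We therefore work with functors. We keep the notations $\ell$, $A_i$, $P$, $X$ and $N$ of the Introduction, and assume $n\geq2$. An $n$-additive functor induces a homomorphism $P\to\pi_0\stG$.

\section{Symmetry properties of multi-additive functors}\label{sec:sym}

Let $x_{\epsilon_1\epsilon_2\epsilon_3}$, with $\epsilon_i\in\{0,1\}$, be eight objects of $\stG$. For an ordering $(i,j,k)$ of $\{1,2,3\}$, put
\[
S_{ijk}=\sum_{\epsilon_i}\sum_{\epsilon_j}\sum_{\epsilon_k}x_{\epsilon_1\epsilon_2\epsilon_3}.
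\]
The two outer summations are exchanged by an arrow $\hat c$, and the two inner ones by a sum of two such arrows. Consider the composites
\[
\gamma\colon S_{123}\to S_{213}\to S_{231}\to S_{321},\qquad
\gamma'\colon S_{123}\to S_{132}\to S_{312}\to S_{321}.
\]

\begin{lemma}\label{lem:braid}
In any braided stack,
\begin{align}
\hat c_{z,w,x,y}\circ c_{x+y,z+w}-(c_{x,z}+c_{y,w})\circ\hat c_{x,y,z,w}&=\beta(x,w),\label{eq:sq1}\\
c_{x+z,y+w}\circ\hat c_{x,y,z,w}-\hat c_{y,x,w,z}\circ(c_{x,y}+c_{z,w})&=\beta(y,z),\label{eq:sq2}\\
\gamma-\gamma'&=\beta(x_{010},x_{101}).\label{eq:cube}
\end{align}
The last identity also holds for the two analogous composites from $S_{321}$ to $S_{123}$.
\end{lemma}

\begin{proof}
By coherence, all these arrows are given by braids. The pure braid group is generated by conjugates of full twists of two strands. Hence two braids with the same permutation differ by $\sum k_{xy}\,\beta(x,y)$, where the sum is over pairs of strands, and $2k_{xy}$ is the difference between the signed numbers of crossings of $x$ with $y$. All crossings here are positive.

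In \eqref{eq:sq1} the second braid crosses the pairs $yz$, $xz$, $yw$ once each. The first does the same, and also crosses $xw$ twice. In \eqref{eq:sq2} the second braid crosses $xy$, $zw$, $xw$ once each. The first does the same, and also crosses $yz$ twice.

For \eqref{eq:cube}, the order of two summands of $S_{ijk}$ is decided by the outermost coordinate in which their indices differ. An exchange crosses them once if it reverses their order, and otherwise does not cross them. Suppose the indices differ in at most two coordinates. Then the deciding coordinate changes at most once, and in the same way along $\gamma$ and $\gamma'$. Suppose instead that they are $\epsilon$ and its complement. Then the deciding coordinate runs through $1,2,3$ along $\gamma$, and through $1,3$ along $\gamma'$. So there are $|\epsilon_1-\epsilon_2|+|\epsilon_2-\epsilon_3|$ crossings along $\gamma$, and $|\epsilon_1-\epsilon_3|$ along $\gamma'$. These numbers differ only for the pair $\{010,101\}$, where they are $2$ and $0$.

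The final assertion follows by exchanging the coordinates $1$ and $3$.
\end{proof}

Given $n$-additive functors $F$ and $F'$, equip $F+F'$ with the constraints $(\lambda^i+\lambda'^i)\circ\hat c$. It is monoidal in each variable, because $+$ is a monoidal functor.

\begin{lemma}\label{lem:sum}
Suppose that $\beta(F(\bx),F'(\bx'))=0$ whenever the tuples $\bx,\bx'$ differ in at most two places. Then $F+F'$ is $n$-additive.
\end{lemma}

\begin{proof}
If $\ell_i=2$, then by \eqref{eq:sq1} the failure of $F+F'$ to be braided in the $i$th variable is a value $\beta(F(\bx),F'(\bx'))$, with $\bx,\bx'$ differing only in that place.

For $i<j$, form the cube whose first coordinate chooses between $F$ and $F'$, and whose other two choose the $i$th and $j$th arguments. Use the naturality of $\hat c$ and the interchange laws of $F$ and $F'$. The two sides of the interchange law of $F+F'$ then become the two composites $S_{321}\to S_{123}$, followed by one and the same isomorphism. By \eqref{eq:cube} they differ by a value $\beta(F(\bx),F'(\bx'))$, with $\bx,\bx'$ differing only in the places $i$ and $j$.
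\end{proof}

\begin{proposition}\label{prop:near}
Let $F$ be $n$-additive, with $\ell\geq3$. Then $\beta(F(\bx),F(\bx'))=0$ whenever $\bx,\bx'$ differ in at most three places.
\end{proposition}

\begin{proof}
If $n\geq3$, fixing the other variables reduces us to $n=3$. Take the cube with entries $F(x_{\epsilon_1},y_{\epsilon_2},z_{\epsilon_3})$. Map $S_{ijk}$ to $F(x_0+x_1,y_0+y_1,z_0+z_1)$ by applying $\lambda^k$, then $\lambda^j$, then $\lambda^i$. By the interchange laws and naturality, these six maps commute with every exchange that moves a smaller index outward. The two composites $S_{321}\to S_{123}$ are therefore equal. By \eqref{eq:cube},
\[
\beta\bigl(F(x_0,y_1,z_0),F(x_1,y_0,z_1)\bigr)=0,
\]
and the six arguments are arbitrary.

Now let $n=2$ and $\ell_2=2$. The interchange law says that $\lambda^1$ is an isomorphism of monoidal functors $F(x,-)+F(x',-)\to F(x+x',-)$. Its source is therefore braided, and \eqref{eq:sq1} gives $\beta(F(x,y),F(x',y'))=0$. If $\ell_1=2$, apply the same argument to $F(-,y)+F(-,y')$. Its constraint is now formed with $\hat c^{-1}$, and \eqref{eq:sq2} gives the conclusion.
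\end{proof}

Fewer restrictions survive in four variables than one might expect.

\begin{example}\label{ex:four}
Let $P=(\ZZ^2)^{\otimes4}$, and let $g=\det^{\otimes4}\colon P\times P\to\ZZ$, a symmetric bilinear form. Let $\stG$ have objects $P$, automorphisms $\ZZ$, trivial associator, and braiding $g$. The form $g$ vanishes on any two pure tensors with a common factor in the same place. Hence the tensor map $(\ZZ^2)^4\to\stG$, with identity constraints, is $4$-additive and braided in every variable. Yet $\beta=2g$ does not vanish on its values.
\end{example}

\section{The universal multi-additive functor}\label{sec:univ}

In this section and the next, $\T$ is the topos of sets.

\begin{lemma}\label{lem:exist}
There are a braided groupoid $\stU=\stU(\stH_\bullet)$ and an $n$-additive functor to it which induces an equivalence $\gHom^b(\stU;\stG)\simeq\gHom(\stH_\bullet;\stG)$ for every braided $\stG$. We have $\pi_0\stU=P$, and the construction commutes with filtered colimits.
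\end{lemma}

\begin{proof}
We define $\stU$ by generators and relations. Take an object for each tuple of objects, and an isomorphism for each tuple of arrows and each instance of a $\lambda^i$. Impose functoriality, naturality, and the axioms of an $n$-additive functor.

Concretely, form a pointed complex $Y$ with a $2$-cell for each generating object, a $3$-cell for each generating isomorphism, and a $4$-cell for each relation. Then $\Map_*(Y,B^2\stG)$ is the groupoid of systems of such objects and isomorphisms in $\stG$ which satisfy the relations. So we may take $\stU=\Omega^2\tau_{\leq3}Y$. The cells of dimension $2$ and $3$ present $P$. Each cell involves only finitely many objects and arrows, which gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:curry}
We have $\stU^s\simeq\tau_{\leq1}\Sigma^{-\ell}\Sigma^\infty X$. If $\ell=2$, then $\stU\simeq\Omega^2\tau_{\leq3}X$.
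\end{lemma}

\begin{proof}
Let $\stG$ be symmetric, and put $E_i=\Sigma^{-\ell_i}\Sigma^\infty B^{\ell_i}\stH_i$, a connective spectrum. Then
\[
\gHom(\stH_i;\stG)\simeq\Map_*(B^{\ell_i}\stH_i,B^{\ell_i}\stG)\simeq\Map(E_i,\stG).
\]
This is natural in $\stG$, and both sides preserve products, so it respects pointwise sums. Thus the symmetric groupoid $\gHom(\stH_i;\stG)$ is the connective cover of the function spectrum from $E_i$ to $\stG$. The interchange law for the pair $(i,n)$ says that $\lambda^i$ is a monoidal transformation in the last variable. Hence
\begin{equation}\label{eq:curry}
\gHom(\stH_1,\dots,\stH_n;\stG)\simeq\gHom\bigl(\stH_1,\dots,\stH_{n-1};\gHom(\stH_n;\stG)\bigr).
\end{equation}
By induction this is $\Map(E_1\wedge\dots\wedge E_n,\stG)$, which proves the first assertion.

If $\ell=2$, then $n=2$ and $\ell_1=\ell_2=1$. For any braided $\stG$, the groupoid $\gHom(\stH_2;\stG)$ is group-like under pointwise sum, and as such it is $\Omega\Map_*(B\stH_2,B^2\stG)$. Formula \eqref{eq:curry} still holds. Since $B\stH_1$ is connected, its right side is
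\[
\Map_*\bigl(B\stH_1,\Map_*(B\stH_2,B^2\stG)\bigr)=\Map_*(X,B^2\stG).\qedhere
\]
\end{proof}

For $\ell\geq3$, Proposition~\ref{prop:near} shows that the double braiding of $\stU$ factors through $N$. We obtain a natural exact sequence
\begin{equation}\label{eq:seq}
N\overset{\beta}{\lto}\pi_1\stU\lto\pi_1\stU^s\lto0 .
\end{equation}
We next show that $\beta$ is injective and that the sequence splits naturally.

\section{The anomaly}\label{sec:anom}

\begin{lemma}\label{lem:N}
If all but at most three of the $A_i$ are cyclic, then $N=0$. If $n=4$, then $N\simeq\Lambda^2A_1\otimes\dots\otimes\Lambda^2A_4$. If $n\geq4$, $A_1=\dots=A_4=\ZZ^2$, and the other $A_i$ are $\ZZ$, then $N\simeq\ZZ$.
\end{lemma}

\begin{proof}
In the first case, any two pure tensors are integer multiples of a near pair. For $n=4$, write $P\otimes P=\bigotimes_i(A_i\otimes A_i)$. Dividing by near pairs imposes $a\otimes a=0$ in each factor, which gives $\bigotimes_i\Lambda^2A_i$. The exchange of the two copies of $P$ acts on this by $(-1)^4=1$. Finally, additional factors $\ZZ$ do not change $N$.
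\end{proof}

Regard abelian groups $A_1,\dots,A_n$ as discrete braided groupoids, with all $\ell_i=2$. Write
\[
\Pi(A_\bullet)=\pi_1\stU(A_\bullet),\qquad\Pi^s(A_\bullet)=\pi_1\stU(A_\bullet)^s .
\]
For braided $\stH$, the spectrum $\tau_{\leq1}\Sigma^{-2}\Sigma^\infty B^2\stH$ has the universal property of $\stH^s$. So Lemma~\ref{lem:curry} gives $\Pi^s(A_\bullet)=\pi_1(HA_1\wedge\dots\wedge HA_n)$. In particular, \emph{$\Pi^s$ is an additive functor of each $A_i$.}

When the $A_i$ are finitely generated, we choose decompositions $A_i=\bigoplus_kC_{i,k}$ into cyclic groups. For $\bk=(k_1,\dots,k_n)$ we write $C_\bk$ for the tuple $(C_{i,k_i})_i$, and $P_\bk$ for its tensor product. Thus $P=\bigoplus_\bk P_\bk$.

\begin{proposition}\label{prop:inj}
The map $\beta\colon N\to\Pi(A_\bullet)$ is injective.
\end{proposition}

\begin{proof}
Both sides commute with filtered colimits, so we may assume that the $A_i$ are finitely generated. Choose a total order on the indices $\bk$. Define a biadditive map $g\colon P\times P\to N$ as follows: for $x\in P_\bk$ and $y\in P_{\bk'}$, let $g(x,y)$ be the product $xy$ if $\bk<\bk'$, and zero otherwise. The product of two elements of the same $P_\bk$ is zero in $N$. Hence $g(x,y)+g(y,x)=xy$ on all of $P$.

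Let $\stG$ have objects $P$, automorphisms $N$, trivial associator, and braiding $g$. Its double braiding is the universal product $P\times P\to N$. It suffices to lift the tensor map to an $n$-additive functor with values in $\stG$. Indeed, the resulting braided functor $\stU(A_\bullet)\to\stG$ preserves double braidings, so on $\pi_1$ it is a retraction of $\beta$.

We show, by induction on $r$, that for all $k_{r+1},\dots,k_n$ the tensor map on
\[
A_1\times\dots\times A_r\times C_{r+1,k_{r+1}}\times\dots\times C_{n,k_n}
\]
has such a lift. For $r=0$ the identity constraints will do, since $g$ vanishes on $P_\bk\times P_\bk$.

For the step from $r-1$ to $r$, let $F_k$ be the lift with $C_{r,k}$ in the $r$th place, precomposed there with the projection $A_r\to C_{r,k}$. Take $k\neq k'$, and tuples $\bx,\bx'$ which differ in at most two places. Then $F_k(\bx)$ and $F_{k'}(\bx')$ are pure tensors which differ at most in those two places and the $r$th. They are near, so their double braiding vanishes. Repeated use of Lemma~\ref{lem:sum} shows that $\sum_kF_k$ is $n$-additive, and this is the required lift.
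\end{proof}

The retraction just constructed depends on choices. To work in a topos we need a natural one. Let $K(A_\bullet)\subset\Pi(A_\bullet)$ be the subgroup generated by the images of $\Pi(C_\bullet)$, over all tuples of homomorphisms $\phi_i\colon C_i\to A_i$ with each $C_i$ cyclic. This is a subfunctor of $\Pi$.

\begin{proposition}\label{prop:split}
We have $\Pi(A_\bullet)=K(A_\bullet)\oplus\beta(N)$.
\end{proposition}

\begin{proof}
By \eqref{eq:seq}, we must show that $K(A_\bullet)\to\Pi^s(A_\bullet)$ is bijective. Again we may assume that the $A_i$ are finitely generated.

Fix cyclic groups $C_\bullet$ and $z\in\Pi(C_\bullet)$. We claim that $\Pi(\phi_1,\dots,\phi_n)(z)$ is additive in each $\phi_i$. To see this, apply $\phi_i$ first and the other maps afterwards. The intermediate group $\Pi(C_1,\dots,A_i,\dots,C_n)$ equals the corresponding $\Pi^s$, by Lemma~\ref{lem:N} and \eqref{eq:seq}. The claim follows because $\Pi^s$ is additive in the $i$th variable.

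Now write each $\phi_i$ as the sum of its components in the $C_{i,k}$. The claim shows that $\bigoplus_\bk\Pi(C_\bk)\to K(A_\bullet)$ is onto. The composite
\[
\bigoplus_\bk\Pi(C_\bk)\lto K(A_\bullet)\lto\Pi^s(A_\bullet)
\]
is bijective, because $\Pi(C_\bk)=\Pi^s(C_\bk)$ and $\Pi^s$ is additive in each variable. Hence both arrows are bijective.
\end{proof}

\begin{definition}
Let $\stN(A_\bullet)$ be the push-out of $\stU(A_\bullet)$ along $\Pi(A_\bullet)\to\Pi(A_\bullet)/K(A_\bullet)\simeq N$. Let $\nu\colon A_1\times\dots\times A_n\to\stN(A_\bullet)$ be the induced $n$-additive functor.
\end{definition}

Thus $\pi_0\stN=P$ and $\pi_1\stN=N$, and the double braiding is the universal product. The functor $\nu$ is braided in every variable, and the pair $(\stN,\nu)$ is pseudo-functorial in $A_\bullet$.

\section{The classification of butterflies}\label{sec:class}

Let $\T$ again be arbitrary. For abelian sheaves $A_i$, define $(\stN,\nu)$ by applying the last definition objectwise and taking the associated stack.

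\begin{theorem}\label{thm:main}
For $n\geq2$ there are a braided stack $\stU$, with $\pi_0\stU=P$, and an $n$-additive functor to it which induces equivalences
\[
\gHom^b(\stU;\stG)\simeq\gHom(\stH_\bullet;\stG)\simeq\MExt(H_{1,\bullet},\dots,H_{n,\bullet};G_\bullet)
\]
for every braided stack $\stG$. Its symmetrization is $\stU^s\simeq\tau_{\leq1}\Sigma^{-\ell}\Sigma^\infty X$. Moreover:
\begin{enumerate}
\item if $\ell=2$, then $\stU\simeq\Omega^2\tau_{\leq3}X$;
\item if $\ell\geq3$, then $\stU\simeq\stU^s\times_P\stN$ naturally, and so $\pi_1\stU\simeq\pi^s_{\ell+1}(X)\oplus N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Over a point, only (2) remains to be proved. Composing $\nu$ with the projections $\stH_i\to A_i$ gives a braided functor $\stU\to\stN$, and hence one $\stU\to\stU^s\times_P\stN$. The latter is the identity on $\pi_0$. The composite $N\to\pi_1\stU\to\pi_1\stN=N$ is the identity, since double braidings are preserved. By \eqref{eq:seq}, the map $\pi_1\stU\to\pi_1\stU^s\oplus N$ is then bijective.

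In general, choose a site for $\T$, and let $\stU$ be the stack associated to the fibered category $U\mapsto\stU(\stH_\bullet(U))$. An $n$-additive morphism of stacks is a pseudo-natural family of $n$-additive functors on the fibers. By Lemma~\ref{lem:exist}, this is the same as a braided morphism from that fibered category to $\stG$, and hence from $\stU$ to $\stG$.

All the equivalences obtained over a point are natural. Sheafification preserves finite limits, colimits and truncations. It also commutes with the formation of $A_i$, $P$ and $N$, which are given by generators and relations. The remaining assertions therefore follow from their pointwise versions.
\end{proof}

For example, take $\stH_1=\stH_2=\ZZ$ and $\ell=2$ over a point. Then $X=S^2$, so $\stU$ is the free braided group-like groupoid on one object, with $\pi_1\stU=\pi_3(S^2)=\ZZ$. It is not symmetric, so the hypothesis $\ell\geq3$ in Proposition~\ref{prop:near} is needed.

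For $f\colon P\to\pi_0\stG$, let $\gHom_f(\stH_\bullet;\stG)$ be the full subgroupoid of functors inducing $f$.

\begin{theorem}\label{thm:class}
Let $M=\pi_1\stG$. If $\ell\geq3$ and $\beta\circ(f\times f)$ does not factor through $N$, then $\gHom_f(\stH_\bullet;\stG)$ is empty. In all other cases there is a natural class
\[
o(f)\in\widetilde H^{\ell+2}(X,M)
\]
which vanishes if and only if this groupoid is nonempty. When it is nonempty, its isomorphism classes form a torsor under $\widetilde H^{\ell+1}(X,M)$, and each object has automorphism group $\Hom(P,M)$.
\end{theorem}

\begin{proof}
The first assertion is Proposition~\ref{prop:near}. For the rest, it suffices to identify $\gHom_f$ with the space of null-homotopies of a pointed map $X\to K(M,\ell+2)$. We then let $o(f)$ be the class of that map. The assertions follow, because $X$ is $(\ell-1)$-connected with $\widetilde H^\ell(X,M)=\Hom(P,M)$.

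If $\ell=2$, then $\gHom(\stH_\bullet;\stG)\simeq\Map_*(X,B^2\stG)$. Here $B^2\stG$ is the fiber of a map $K(\pi_0\stG,2)\to K(M,4)$. The space $\Map_*(X,K(\pi_0\stG,2))$ is the discrete set $\Hom(P,\pi_0\stG)$. So the composite of $f$ with the $k$-invariant is the required map.

If $\ell\geq3$, let $\rho\colon N\to M$ be induced by $\beta\circ(f\times f)$, and put $f^*\stG=P\times_{\pi_0\stG}\stG$. Braided stacks with $\pi_0=P$ and $\pi_1=M$ admit Baer sums and differences. These are formed by taking the fiber product over $P$ and pushing out along the sum or difference map $M\oplus M\to M$. The same operations apply to $n$-additive functors inducing $\id_P$. The stack
\[
\stG_f=f^*\stG-\rho_*\stN
\]
has zero double braiding, so it is symmetric. Subtracting $\rho_*\nu$ is an equivalence
\[
\gHom_f(\stH_\bullet;\stG)=\gHom_{\id}(\stH_\bullet;f^*\stG)\lto\gHom_{\id}(\stH_\bullet;\stG_f),
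\]
whose inverse adds $\rho_*\nu$. Now $\stG_f$ is the fiber of a map of sheaves of spectra $HP\to\Sigma^2HM$. By Theorem~\ref{thm:main}, the last groupoid is the space of null-homotopies of the composite $\Sigma^{-\ell}\Sigma^\infty X\to HP\to\Sigma^2HM$.
\end{proof}

\begin{remark}
Take abelian sheaves $A,B,C$, with $\ell_1=\ell_2=2$, and let $\stG$ be the stack of $C$-torsors. Since $H_3(K(A,2))=0$, and likewise for $B$, we have
\[
\widetilde H^5\bigl(K(A,2)\wedge K(B,2),C\bigr)\simeq\Ext^1(A\otimes^LB,C).
\]
So Theorem~\ref{thm:class} contains Grothendieck's formula.
\end{remark}

In the multicategory of braided stacks of \cite[\S11]{Ald}, functors are composed, and for this they must be braided in all variables. So take all $\ell_i=2$, and put $\stH\otimes\stK=\stU(\stH,\stK)$.

\begin{corollary}
Every iterated tensor product of $\stH_1,\dots,\stH_n$, however bracketed, is $\stU(\stH_\bullet)^s$. It corepresents $n$-additive functors if and only if $N=0$. This is always so for $n=2,3$. If $\T$ is nontrivial, it fails for suitable stacks for every $n\geq4$, and the multicategory is not closed.
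\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, $\stH\otimes\stK$ is the symmetric stack $\tau_{\leq1}(\stH^s\wedge\stK^s)$. This gives the first assertion. The statements about $N$ follow from Theorem~\ref{thm:main}(2) and Lemma~\ref{lem:N}.

If there were internal Homs, every $4$-additive functor would factor through a biadditive evaluation functor. By Proposition~\ref{prop:near}, $\beta$ would vanish on its values. This contradicts Example~\ref{ex:four}.
\end{proof}

\part{}
\section{Weakly ring-like stacks and the cubical complex}\label{sec:rings}

Following \cite[\S12]{Ald}, a \textbf{weakly ring-like stack} is a braided stack $\stR$ with two further data. The first is a biadditive product, braided in both variables. The second is an isomorphism of $3$-additive functors $\mu\colon(xy)z\to x(yz)$ satisfying the pentagon identity. No unit is required.

Then $A=\pi_0\stR$ is a ring and $M=\pi_1\stR$ is an $A$-bimodule \cite[\S13]{Ald}. On the automorphisms of a pair of objects of classes $x,y$, the product acts by $(m,m')\mapsto my+xm'$. Let $W(A,M)$ be the set of such stacks with given $A$ and $M$, up to equivalences inducing the identity on both.

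Recall that $\Theta(A)=\operatorname{coker}(\Sym^2(A^2)\to\Sym^2A)$, and that $M_0=\{m\in M: Am=mA=0\}$.

\begin{lemma}\label{lem:beta}
The double braiding of $\stR$ belongs to $\Hom(\Theta(A),M_0)$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:near} gives $\beta(xy,x'y')=0$. Multiplication by $z$ is a braided functor, so $\beta(x,y)z=\beta(xz,yz)=0$. In the same way, $z\beta(x,y)=0$.
\end{proof}

In particular, the terms $\beta(ab,ac)$ and $\beta(ac,bc)$, which twist the cocycle equation in \cite[\S14.3]{Ald}, vanish for every weakly ring-like stack.

\subsection{The Mac~Lane complex}
We recall the complex $Q(A)$ of \cite{Mac}. The abelian sheaf $Q_p$ is generated by cubes $u=(u_\epsilon)$, with $\epsilon\in\{0,1\}^p$ and $u_\epsilon\in A$. One divides by the cubes which vanish on a face, by those supported on a diagonal $\epsilon_i=\epsilon_{i+1}$, and, for $p=0$, by the element $0$. The differential is
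\[
\partial=\sum_{i=1}^p(-1)^{i-1}(\partial_i^0+\partial_i^1-\partial_i^+),
\]
where $\partial_i^0u$ and $\partial_i^1u$ are the two faces in the $i$th direction, and $\partial_i^+u$ is their entrywise sum. The product $(uv)_{\epsilon\epsilon'}=u_\epsilon v_{\epsilon'}$ makes $Q(A)$ a differential graded ring, with the evident augmentation $\eta$ to $A$.

For a bimodule $J$, let $C^k(J)$ be the product of the groups $\Hom(Q_{p_1}\otimes\dots\otimes Q_{p_r},J)$, over $r\geq1$ and $r+\sum p_i=k$. With $\kappa_i=i+p_1+\dots+p_i$, the coboundary $\delta$ is dual to
\begin{align*}
[u_1|\cdots|u_r]\longmapsto{}&-\sum_{i=1}^r(-1)^{\kappa_{i-1}}[\cdots|\partial u_i|\cdots]+\sum_{i=1}^{r-1}(-1)^{\kappa_i}[\cdots|u_iu_{i+1}|\cdots]\\
&+\eta(u_1)[u_2|\cdots|u_r]+(-1)^{\kappa_r}[u_1|\cdots|u_{r-1}]\eta(u_r).
\end{align*}
Choose an injective resolution $(J^\bullet,d)$ of the bimodule $M$. We define $\HML^k(A,M)$ as the cohomology of the total complex $\Tot$ of $C^\bullet(J^\bullet)$, with differential $D=\delta+(-1)^kd$ on $C^k(J^q)$. Over a point, and for $k\geq2$, these are Mac~Lane's groups.

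We need $\delta$ in low degrees. List the entries of a cube lexicographically, and abbreviate
\begin{align*}
\Delta_xh&=h(x+x')-h(x)-h(x'),\\
\nabla h(x,y,z,w)&=h(x+z,y+w)+h(x,z)+h(y,w)-h(x+y,z+w)-h(x,y)-h(z,w).
\end{align*}
A $1$-cochain $t$ has coboundary $\bigl(\Delta_xt,\ xt(y)-t(xy)+t(x)y\bigr)$. A $2$-cochain $s=(\sigma,\tau)$ has components on $Q_1$ and $Q_0\otimes Q_0$. Its coboundary has the four components
\begin{equation}\label{eq:d2}
\begin{gathered}
\nabla\sigma,\qquad \Delta_x\tau+\sigma(xy,x'y)-\sigma(x,x')y,\qquad -\Delta_y\tau+x\sigma(y,y')-\sigma(xy,xy'),\\
x\tau(y,z)-\tau(xy,z)+\tau(x,yz)-\tau(x,y)z .
\end{gathered}
\end{equation}
A $3$-cochain $\varphi=(\chi,\alpha_1,\alpha_2,f)$ has components on $Q_2$, $Q_1\otimes Q_0$, $Q_0\otimes Q_1$ and $Q_0^{\otimes3}$. On a cube $u\in Q_3$, its coboundary is
\begin{equation}\label{eq:c0}
\sum_{i=1}^3(-1)^{i-1}\bigl(\chi(\partial_i^+u)-\chi(\partial_i^0u)-\chi(\partial_i^1u)\bigr).
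\end{equation}
The other seven components are as follows, with $v\in Q_2$ and $a\in A$:
\begin{gather}
\nabla\alpha_1(-,-;a)(v)+\chi(v)a-\chi(va),\qquad-\nabla\alpha_2(a;-,-)(v)+a\chi(v)-\chi(av),\label{eq:c1}\\
\Delta_x\alpha_2(x;y,y')+\Delta_y\alpha_1(x,x';y)+\chi(xy,xy',x'y,x'y'),\label{eq:c2}\\
\begin{gathered}
\Delta_xf+\alpha_1(xy,x'y;z)-\alpha_1(x,x';yz)+\alpha_1(x,x';y)z,\\
-\Delta_yf+x\alpha_1(y,y';z)-\alpha_1(xy,xy';z)-\alpha_2(x;yz,y'z)+\alpha_2(x;y,y')z,\\
\Delta_zf+x\alpha_2(y;z,z')-\alpha_2(xy;z,z')+\alpha_2(x;yz,yz'),
\end{gathered}\label{eq:c3}\\
xf(y,z,w)-f(xy,z,w)+f(x,yz,w)-f(x,y,zw)+f(x,y,z)w.\label{eq:c4}
\end{gather}

\subsection{The obstruction cocycle}
For $\beta\in\Hom(\Theta(A),M_0)$, define $\omega_\beta\in C^4(M)$ by
\[
\omega_\beta[u]=\beta(u_{010},u_{101})\qquad(u\in Q_3),
\]
with all other components zero. This is well defined. Every face contains one of the vertices $010$ and $101$, and neither vertex lies on a diagonal.

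\begin{lemma}
The cochain $\omega_\beta$ is a cocycle.
\end{lemma}

\begin{proof}
Off $Q_4$, each term of $\delta\omega_\beta$ is either a value of $\beta$ on $A^2\times A^2$, or a value of $\beta$ multiplied by an element of $A$. These all vanish.

For $u\in Q_4$, put $\langle\epsilon\rangle=\beta(u_\epsilon,u_{\bar\epsilon})$, where $\bar\epsilon$ is the complement of $\epsilon$. By biadditivity, $\delta\omega_\beta[u]$ equals
\[
(\langle0010\rangle+\langle1010\rangle)-(\langle0010\rangle+\langle0110\rangle)+(\langle0100\rangle+\langle0110\rangle)-(\langle0100\rangle+\langle0101\rangle).
\]
This is $\langle1010\rangle-\langle0101\rangle$, which is zero because $\beta$ is symmetric.
\end{proof}

\begin{theorem}\label{thm:ring}
There is a natural bijection
\[
W(A,M)\simeq\bigl\{(\xi,\beta)\in\Tot^3\times\Hom(\Theta(A),M_0):D\xi=\omega_\beta\bigr\}\big/D\Tot^2,
\]
under which $\beta$ is the double braiding. Hence $W(A,M)$ is an abelian group, and with $\omega(\beta)=[\omega_\beta]$ the sequence
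\[
0\lto\HML^3(A,M)\lto W(A,M)\lto\Hom(\Theta(A),M_0)\overset{\omega}{\lto}\HML^4(A,M)
\]
is exact. We have $2\omega=0$. If $2$ is invertible on $M$, then canonically
\[
W(A,M)\simeq\HML^3(A,M)\oplus\Hom(\Theta(A),M_0).
\]
\end{theorem}

The next section is devoted to the proof. For $\beta=0$ and over a point, the dictionary between axioms and cocycle equations used there is that of \cite{JP}.

\section{Decomposition of weakly ring-like stacks}\label{sec:decomp}

Write $\xi=(t,s,\varphi)\in C^1(J^2)\oplus C^2(J^1)\oplus C^3(J^0)$. The equation $D\xi=\omega_\beta$ reads
\begin{equation}\label{eq:total}
dt=0,\qquad ds=-\delta t,\qquad d\varphi=\delta s,\qquad\delta\varphi=\omega_\beta .
\end{equation}

\subsection{The stack attached to a cochain}
Suppose that the first three equations hold. Let $\stR_\xi$ be the stack associated to the following prestack. Its objects are the pairs $(x,u)\in A\times J^1$ with $du=-t(x)$. Its arrows $(x,u)\to(x,u')$ are the $v\in J^0$ with $dv=u'-u$, composed by addition. This is a gerbe over $A$ with band $M$. Put
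\begin{equation}\label{eq:ops}
\begin{aligned}
(x,u)+(y,u')&=(x+y,\ u+u'+\sigma(x,y)),\\
(x,u)(y,u')&=(xy,\ uy+xu'-\tau(x,y)).
\end{aligned}
\end{equation}
On arrows, these operations are $(v,v')\mapsto v+v'$ and $(v,v')\mapsto vy+xv'$. They are well defined because $ds=-\delta t$. The object $(0,0)$ is strictly neutral for the sum and strictly absorbing for the product.

By \eqref{eq:d2}, the equation $d\varphi=\delta s$ says exactly that $\chi$ is a natural isomorphism with the source and target of $\hat c$, and that
\[
\lambda^1=-\alpha_1,\qquad\lambda^2=\alpha_2,\qquad\mu=-f
\]
are natural isomorphisms with the sources and targets of the distributivity and associativity constraints.

\begin{lemma}\label{lem:axioms}
The equation $\delta\varphi=\omega_\beta$ holds if and only if these data make $\stR_\xi$ a weakly ring-like stack with $\hat c=\chi$, identity unit constraints, and double braiding $\beta$.
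\end{lemma}

\begin{proof}
We begin with the addition. When $\chi=\hat c$, expression \eqref{eq:c0} is $\gamma-\gamma'$. So by \eqref{eq:cube} the $Q_3$-component of the equation is necessary.

Conversely, assume that it holds, and put $\mathsf a(x,y,z)=\chi(x,y,0,z)$. Evaluate on the cube $(x,x',y,y',0,0,z,z')$. Here $u_{101}=0$, and we obtain
\begin{multline}\label{eq:mon}
\chi(x,x',y,y')+\chi(x+y,x'+y',z,z')+\mathsf a(x,y,z)+\mathsf a(x',y',z')\\
=\mathsf a(x+x',y+y',z+z')+\chi(y,y',z,z')+\chi(x,x',y+z,y'+z').
\end{multline}
Setting $x'=y'=z=0$ gives $\chi(x,0,y,z')=-\mathsf a(x,y,z')$. Setting only $x'=y'=0$ then gives the pentagon identity for $\mathsf a$. The triangle identity is $\chi(x,0,0,z)=0$. Thus $\mathsf a$ is an associator, and \eqref{eq:mon} says that $(+,\chi)$ is a monoidal functor $\stR_\xi\times\stR_\xi\to\stR_\xi$.

This monoidal functor restricts to the identity on each factor. By \cite[\S5]{JS}, any such structure on $+$ yields a braiding $c_{y,z}=\chi(0,y,z,0)$. Decompose $(x,y)=(x,0)+(0,y)$ and $(z,w)=(z,0)+(0,w)$. Coherence for the monoidal functor $(+,\chi)$, together with $\chi(x,0,0,w)=0$, then gives $\chi=\hat c$. By \eqref{eq:cube}, the double braiding is $\beta$.

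The remaining components translate directly. The vanishing of \eqref{eq:c1} says that right and left multiplication preserve $\hat c$. The associator and braiding are special cases of $\hat c$, and they generate it. So this means that both multiplications are braided monoidal functors.

The vanishing of \eqref{eq:c2} is the interchange law, written with $\hat c$ in the opposite direction. The two directions are inverse to each other because $\beta(xy',x'y)=0$. The vanishing of the three expressions \eqref{eq:c3} says that $\mu$ is compatible with $\lambda^1$, $\lambda^2$, $\lambda^3$. That of \eqref{eq:c4} is the pentagon identity.
\end{proof}

\subsection{Every stack arises from a cochain}
For an object $Z$ of $\T$ and a closed $t\in J^2(Z)$, the construction above gives an $M$-gerbe $\stG_t$ over $Z$. Injective modules are acyclic on every object \cite[Exp.~V]{SGA4}. The classification of gerbes and torsors \cite{Gir} therefore gives the following.
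\begin{enumerate}
\item[(a)] Every $M$-gerbe over $Z$ is equivalent to some $\stG_t$.
\item[(b)] Every morphism of $M$-gerbes $\stG_t\to\stG_{t'}$ is isomorphic to the translation by some $e\in J^1(Z)$ with $de=t-t'$.
\item[(c)] The isomorphisms from the translation by $e$ to that by $e'$ are the $v\in J^0(Z)$ with $dv=e'-e$.
\end{enumerate}

Let $\stR$ be weakly ring-like. By (a), we may assume that $\stR=\stG_t$ over $A$. Translating by a constant, we may also assume that $t(0)=0$ and that the zero object is $(0,0)$.

The sum and product act on automorphisms by $m+m'$ and $my+xm'$, and these formulas extend to $J^\bullet$. So they amount to morphisms of gerbes over $A\times A$, with sources $\stG_{t(x)+t(y)}$ and $\stG_{t(x)y+xt(y)}$. By (b), we may assume that they have the form \eqref{eq:ops}.

By (c), the unit constraints of the sum are sections $v'(x)$ and $v''(y)$ of $J^0$, with $v'(0)=v''(0)$. Modify the sum by the isomorphism $v'(x)+v''(y)-v'(0)$. This makes the unit constraints identities, and makes $\sigma$ vanish on the axes. Do the same for the product and the isomorphisms $x0\to0$ and $0y\to0$, which agree on $0\cdot0$. Then $s\in C^2(J^1)$.

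By (c) again, the constraints $\hat c,\lambda^1,\lambda^2,\mu$ are given by sections $\chi,-\alpha_1,\alpha_2,-f$ of $J^0$. Coherence for the unit shows that $\chi$ vanishes on degenerate squares. Monoidal functors and transformations respect units, so $\alpha_1,\alpha_2,f$ vanish whenever an argument is zero. Thus $\varphi\in C^3(J^0)$ and $\stR\simeq\stR_\xi$. By Lemmas~\ref{lem:beta} and~\ref{lem:axioms}, $\xi$ satisfies \eqref{eq:total}.

\subsection{Equivalences}
Let $F\colon\stR_\xi\to\stR_{\xi'}$ be an equivalence inducing the identity on $A$ and $M$. By (b), we may assume that it is the translation by $e\in J^1(A)$, with $e(0)=0$ and identity unit constraint. By (c), its constraints
\[
h_+\colon F(x+y)\to Fx+Fy,\qquad h_\times\colon Fx\,Fy\to F(xy)
\]
form a cochain $h\in C^2(J^0)$. Comparing sources and targets with \eqref{eq:ops} gives
\[
t'-t=-de,\qquad s'-s=\delta e+dh .
\]
By \eqref{eq:d2}, the compatibilities of $F$ with $\hat c$, $\lambda^1$, $\lambda^2$ and $\mu$ are the four components of $\varphi'-\varphi=\delta h$. Together these equations say $\xi'-\xi=D(e,h)$. Conversely, any such pair $(e,h)$ defines an equivalence.

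\begin{proof}[End of the proof of Theorem~\ref{thm:ring}]
We have established the bijection, and the exact sequence follows from it at once.

For $g\in\Hom(\Theta(A),M_0)$, let $\varphi_g=(\chi_g,0,0,0)$, where $\chi_g(x,y,z,w)=g(y,z)$. For this cochain, \eqref{eq:c0} equals $g(u_{010},u_{101})+g(u_{101},u_{010})$, and \eqref{eq:c1}--\eqref{eq:c4} vanish. Hence
\begin{equation}\label{eq:double}
\delta\varphi_g=\omega_{2g}.
\end{equation}
Thus $2\omega=0$. If $2$ is invertible on $M$, then $\beta\mapsto(\varphi_{\beta/2},\beta)$ is a splitting.
\end{proof}

\begin{example}
The map $\omega$ can be nonzero. Over a point, take $A=M=\ZZ/2$ with all products zero. Then $\Hom(\Theta(A),M_0)=\ZZ/2$. But in any braided groupoid with these homotopy groups, $\beta(x,x)=2c_{x,x}=0$. So $\omega$ is injective here.
\end{example}

\section{When the braiding must be symmetric}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
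Let $A$ be a ring of $\T$. The following are equivalent:
\begin{enumerate}
\item every weakly ring-like stack with $\pi_0\simeq A$ is symmetric;
\item $\HML^3(A,M)\to W(A,M)$ is bijective for every bimodule $M$;
\item $\Theta(A)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:ring}, (1) and (2) are equivalent, and both follow from (3). Suppose that $\Theta(A)\neq0$. We must find $M$ and a nonzero $\beta$ with $\omega(\beta)=0$. In both cases below, $A$ acts on $M$ by zero. Put $V=A/(A^2+2A)$.

If $V=0$, then $A=A^2+2A$, and so $\Theta(A)=2\Theta(A)$. Take $M=\Theta(A)$, and let $g$ be the universal form. Then $\beta=2g$ is nonzero, and $\omega(\beta)=0$ by \eqref{eq:double}.

If $V\neq0$, let $\beta\colon V\times V\to\Sym^2V$ be the product. It is nonzero, because $v\mapsto v^2$ is injective. We claim that the morphism $Q_3(V)\to\Sym^2V$ given by $u\mapsto\beta(u_{010},u_{101})$ vanishes on cycles.

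Since sheafification is exact, it suffices to prove the claim for an ordinary $\mathbb F_2$-vector space, with an ordered basis $(e_i)$. Embed $\Sym^2V$ in a divisible group $L$, and choose $l_i\in L$ with $2l_i=e_i^2$. Then $4l_i=0$, so
\[
q\Bigl(\sum_i n_ie_i\Bigr)=\sum_in_i^2l_i+\sum_{i<j}n_in_j\,e_ie_j
\]
is a well-defined quadratic map $V\to L$, with polarization $\beta$. Every quadratic map is of the form $x\mapsto c_{x,x}$ for a braided group-like groupoid, whose double braiding is then its polarization \cite[\S3]{JS}. Take a skeletal, strictly unital model. By \eqref{eq:cube}, our morphism is the coboundary of the $L$-valued cochain $\hat c$. This proves the claim.

Now embed the sheaf $\Sym^2V$ in an injective abelian sheaf $M$. By the claim and injectivity, there is a morphism $\chi\colon Q_2(V)\to M$ for which \eqref{eq:c0} equals $\beta(u_{010},u_{101})$. Pull $\chi$ and $\beta$ back along the epimorphism $A\to V$, and put $\varphi=(\chi,0,0,0)$. Products in $A$ map to zero in $V$, so \eqref{eq:c1}--\eqref{eq:c4} vanish. Thus $\delta\varphi=\omega_\beta$, with $\beta\neq0$.
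\end{proof}

\begin{corollary}
If $A=A^2$, then every weakly ring-like stack with $\pi_0\simeq A$ is symmetric, and $W(A,M)\simeq\HML^3(A,M)$. Over a point, if $A$ is a finitely generated ring or an algebra over a field, then the condition $A=A^2$ is also necessary for all these stacks to be symmetric.
\end{corollary}

\begin{proof}
If $A=A^2$, then $\Theta(A)=0$. In the two cases named, $A/A^2$ is a finitely generated abelian group or a vector space. If it is nonzero, it has a quotient $C$ isomorphic to $\ZZ/p$ or $\mathbb Q$. Then $\Theta(A)$ maps onto $\Sym^2C\neq0$.
\end{proof}

For general rings the criterion cannot be simplified to $A=A^2$. The ring $\mathbb Q/\ZZ$ with zero product has $A^2=0$ and $\Theta(A)=0$.

\begin{thebibliography}{BFSV03}

\bibitem[Ald15]{Ald} E.~Aldrovandi, \emph{Biextensions, bimonoidal functors, multilinear functor calculus, and categorical rings}, arXiv:1501.04664.

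\bibitem[AG24]{AG} E.~Aldrovandi and M.~Gunjal, \emph{Symmetric monoidal bicategories and biextensions}, arXiv:2411.10530.

\bibitem[BFSV03]{BFSV} C.~Balteanu, Z.~Fiedorowicz, R.~Schw\"anzl and R.~Vogt, \emph{Iterated monoidal categories}, Adv. Math. 176 (2003).

\bibitem[Ber11]{Ber} C.~Bertolin, \emph{Biextensions of Picard stacks and their homological interpretation}, arXiv:1103.0723.

\bibitem[Bou15]{Bou} J.~Bourke, \emph{Skew structures in 2-category theory and homotopy theory}, arXiv:1510.01467.

\bibitem[CCG09]{CCG} P.~Carrasco, A.~M.~Cegarra and A.~R.~Garz\'on, \emph{Classifying spaces for braided monoidal categories and lax diagrams of bicategories}, arXiv:0907.0930.

\bibitem[Elg25]{Elg25} J.~Elgueta, \emph{An alternative description of symmetric monoidal categories, and symmetric 2-groups}, arXiv:2512.20717.

\bibitem[Elg26]{Elg26} J.~Elgueta, \emph{On the (algebraic) notion of 2-ring}, arXiv:2604.10154.

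\bibitem[Gir71]{Gir} J.~Giraud, \emph{Cohomologie non ab\'elienne}, Springer, 1971.

\bibitem[JP07]{JP} M.~Jibladze and T.~Pirashvili, \emph{Third Mac~Lane cohomology via categorical rings}, J. Homotopy Relat. Struct. 2 (2007); arXiv:math/0608519.

\bibitem[JO12]{JO} N.~Johnson and A.~M.~Osorno, \emph{Modeling stable one-types}, Theory Appl. Categ. 26 (2012).

\bibitem[JS93]{JS} A.~Joyal and R.~Street, \emph{Braided tensor categories}, Adv. Math. 102 (1993), 20--78.

\bibitem[Mac57]{Mac} S.~Mac~Lane, \emph{Homologie des anneaux et des modules}, in Colloque de topologie alg\'ebrique (Louvain, 1956), 1957.

\bibitem[Qua11]{Qua} N.~T.~Quang, \emph{Cohomological classification of Ann-categories}, arXiv:1105.5187.

\bibitem[Sch07]{Sch} V.~Schmitt, \emph{Tensor product for symmetric monoidal categories}, arXiv:0711.0324.

\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome 2, Lecture Notes in Math. 270, Springer, 1972.

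\bibitem[SGA7]{SGA7} A.~Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, Springer, 1972.

\end{thebibliography}
\end{document}
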